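\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Stable isotopy of surfaces and degeneracy loci]{Stable isotopy of surfaces in $4$-manifolds\\ and degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur and Sunukjian that homologous surfaces with equal normal Euler numbers in an oriented $4$-manifold become smoothly isotopic after adding handles. Each surface, orientable or not, is the locus where some sections of a vector bundle become dependent. A generic path of sections changes this locus only by adding and removing handles. No Seifert manifold is needed, and the intersections of the two surfaces play no role. We also deduce that exotically knotted surfaces become smoothly isotopic after standard stabilizations, whatever the fundamental group of their complements.
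\end{abstract}

\maketitle

\section{Introduction}

Two smooth surfaces in a $4$-manifold are called \emph{exotically knotted} when an ambient topological isotopy carries one to the other but no smooth isotopy does. Baykur and Sunukjian \cite{BS} showed that the distinction disappears once the surfaces are allowed to gain genus. A \emph{stabilization} adds an embedded tube to a surface. It is \emph{standard} if it is a connected sum, in a small ball, with the unknotted torus (\emph{untwisted}) or the unknotted Klein bottle (\emph{twisted}). The purpose of this note is to simplify the proof of their main theorem. We write $N_i$ for a tubular neighborhood of $\Sigma_i$, and $e(\Sigma_i)$ for its normal Euler number.

\begin{theorem}[Baykur--Sunukjian]\label{main}
Let $\Sigma_0,\Sigma_1$ be nonempty closed smooth surfaces in the interior of a compact connected oriented $4$-manifold $X$. Suppose that they are oriented and homologous over $\Z$, or that they are homologous over $\Z/2$ with $e(\Sigma_0)=e(\Sigma_1)$. Then they become smoothly isotopic after finitely many stabilizations. If they are connected and $\pi_1(\partial N_i)\to\pi_1(X\setminus\Sigma_i)$ is onto for $i=0,1$, standard stabilizations suffice.

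Moreover, connected exotically knotted surfaces whose complements have cyclic fundamental group become smoothly isotopic after equally many standard stabilizations.
\end{theorem}

\noindent The condition on Euler numbers is that of \cite[Theorem 6]{BS}, and it cannot be dropped (Remark~\ref{necessary}). We also recover the refinements about untwisted handles in \cite[Theorems 5 and 6, Corollary 8]{BS}.

The proof in \cite{BS} extends an argument of Hosokawa and Kawauchi \cite{HK} for $S^4$. It punctures $X$ at the points of $\Sigma_0\cap\Sigma_1$ and spans the resulting Hopf links by annuli. It then constructs a Seifert manifold with corners extending these annuli, cancels its $0$- and $3$-handles, and extends the resulting isotopy back over the punctures. For non-orientable surfaces the existence of the Seifert manifold is delicate. Hellsten \cite{He}, who classifies surfaces (also with boundary) up to embedded cobordism by this method, uses an obstruction theory for spanning manifolds, together with finger moves that adjust relative Euler numbers. Singh \cite{Si} gives a different proof for homotopic oriented surfaces, by following finger and Whitney moves with tubes.

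Our proof needs none of these steps. An oriented surface is the zero set of a section of a complex line bundle. The main observation is that \emph{every} surface is the locus where four sections of an oriented $5$-plane bundle become dependent, and that this bundle has $w_2=[\Sigma]$ and $p_1=e(\Sigma)$. In both cases, then, the hypothesis says that $\Sigma_0$ and $\Sigma_1$ come from the same bundle, and we interpolate between the sections. Each change of topology along the way is a stabilization or the inverse of one. This includes births and deaths of spheres, so nothing has to be cancelled.

Several ingredients are borrowed. The line bundle argument is Thom's \cite{Th}. The $5$-plane bundle is a real analogue of the Hartshorne--Serre construction in algebraic geometry (see \cite{Ar}), and its classification is an easy case of Dold--Whitney \cite{DW}. Reordering handles by general position goes back to Perron \cite{Pe} (see also \cite{BP}), and was applied to stabilizations by Miller and Powell \cite{MP}. The description of handles by their cores is due to Boyle \cite{Bo} and Kamada \cite{Ka}, and we use it as \cite{BS} does. We prove what we need from all of these, assuming only basic differential topology, obstruction theory, and the first three homotopy groups of $SO(5)$.

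In \cite[Corollary 8]{BS} the cyclic group is assumed to be generated by a meridian, which is automatic when $X$ is simply connected. To cover the last sentence of Theorem~\ref{main} as it stands, we show that no assumption on the group is needed.

\begin{theorem}\label{exotic}
Connected closed exotically knotted surfaces in an oriented $4$-manifold become smoothly isotopic after equally many standard stabilizations.
\end{theorem}

\noindent We do not know an earlier reference for this. The parallel question for connected sums of $X$ with $S^2\times S^2$ is posed, and answered in many cases, in \cite{GOP}.

Section~2 is a complete proof of the stable equivalence results of \cite{BS}. Section~3 is a supplement, which derives Theorem~\ref{exotic} from them.

\section{Stable equivalence through vector bundles}

We first show that an embedded cobordism yields a common stabilization, and then produce the cobordism. Throughout, $X$ is connected and oriented. Surfaces are smooth, closed and in the interior of $X$, and they may be disconnected. When surfaces are oriented, handles and isotopies are required to respect the orientations. We identify a tubular neighborhood $N$ of $\Sigma$ with the unit disk bundle of the normal bundle $\nu$.

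\subsection{Handles and cobordisms}

A \emph{handle} on $\Sigma$ is an embedded $h=[0,1]\times D^2$ meeting $\Sigma$ exactly in $\{0,1\}\times D^2$. Adding it replaces these two disks by $[0,1]\times\partial D^2$. Its \emph{core} is the arc $[0,1]\times 0$. Write $\Sigma\to\Sigma'$ if $\Sigma'$ is isotopic to $\Sigma$ with one handle added. Write $\Sigma\sim\Sigma'$ if the two surfaces become isotopic after adding finitely many handles, one after another, to each.

A \emph{cobordism} from $\Sigma_0$ to $\Sigma_1$ is a compact $3$-manifold $W\subset \operatorname{int}X\times[0,1]$ meeting the two ends transversely in $\partial W=\Sigma_0\times0\,\cup\,\Sigma_1\times 1$. If the surfaces are oriented, $W$ is to be compatibly oriented.

\begin{lemma}\label{movie}
If there is a cobordism between nonempty surfaces $\Sigma_0$ and $\Sigma_1$, then $\Sigma_0\sim\Sigma_1$.
\end{lemma}

\begin{proof}
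We start with two observations.

(a) \emph{The relation $\sim$ is transitive.} Two handles on a surface $F$ can be made disjoint: perturb their cores to be disjoint, and make the handles thin. Adding both shows that any $A\leftarrow F\to B$ can be replaced by some $A\to F'\leftarrow B$. Repeating this in a zigzag of arrows moves every $\to$ to the left of every $\leftarrow$.

(b) \emph{If $F\neq\emptyset$ and the sphere $S$ bounds a $3$-ball $D$ disjoint from $F$, then $F\sqcup S\to F$.} Join $F$ to $S$ by a handle $h$ missing the interior of $D$. Then $h\cup D$ is a $3$-ball meeting $F$ in a disk of its boundary. The new surface is obtained by pushing that disk across the ball.

Let $W$ be the cobordism. Perturb it so that $t\colon W\to[0,1]$ is Morse with distinct critical values. By Sard's theorem, the projection of $W$ to $X$ misses a ball. Take a small unknotted sphere $S$ in that ball, and put
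\[
F_t=\{x:(x,t)\in W\}\sqcup S .
\]
The only purpose of $S$ is to keep every level nonempty. By (a) and (b), it suffices to show that $F_0\sim F_1$.

Between critical values, $F_t$ moves by an isotopy. At a critical point $(x_0,t_0)$ the tangent space of $W$ is horizontal, so a neighborhood of this point in $W$ projects to an embedded hypersurface in $X$. By the Morse lemma, there are coordinates $(y,z)\in\R^3\times\R$ on a ball about $x_0$ in which
\[
F_t=\{z=0,\ \pm y_1^2\pm y_2^2\pm y_3^2=t-t_0\}
\]
for $t$ near $t_0$. Outside the ball, $F_t$ moves by an isotopy. Let $F_-$ and $F_+$ be the levels just below and just above $t_0$. At index $1$, a two-sheeted hyperboloid becomes one-sheeted, so $F_-\to F_+$. At index $3$, a small unknotted sphere disappears, so $F_-\to F_+$ by (b). Reversing $t$ gives $F_-\leftarrow F_+$ at indices $2$ and $0$. Now apply (a).
\end{proof}

To recognize standard handles we use two conditions on a connected surface $\Sigma$. Call an element of $\pi_1(X\setminus\Sigma)$ \emph{peripheral} if it comes from $\pi_1(\partial N)$.
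\begin{itemize}
\item[(P)] Every element of $\pi_1(X\setminus\Sigma)$ is peripheral.
\item[(R)] Some loop in $\partial N$ lying over an orientation-reversing loop of $\Sigma$ is null-homotopic in $X\setminus\Sigma$.
\end{itemize}

\begin{lemma}\label{standard}
If $\Sigma$ satisfies \textup{(P)}, then in any sequence of stabilizations of $\Sigma$ every step is standard up to isotopy. If $\Sigma$ is also oriented or satisfies \textup{(R)}, every step can be taken untwisted.
\end{lemma}

\begin{proof}
Up to isotopy, a thin handle is determined by its core and a field of oriented planes in the rank $3$ normal bundle of the core, tangent to $\Sigma$ at the ends. Oriented planes in $\R^3$ form the simply connected space $S^2$. So the handle is determined by its core and by local orientations of $\Sigma$ at the two ends, and an isotopy of these data gives an isotopy of handles. Reversing both orientations changes nothing. For a short unknotted core in a small ball, the two remaining choices are the untwisted and the twisted standard handle.

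Regard a core as an arc in $X\setminus\operatorname{int}N$ with ends on $\partial N$, extended radially. By (P), any two such arcs are homotopic, with ends moving on $\partial N$. A generic homotopy is an isotopy of cores, because these are arcs in a $4$-manifold with ends on a surface. Hence the first handle $h$ is standard. If $\Sigma$ is oriented, $h$ respects the orientation and so is untwisted. Under (R), drag one end around the given loop and then contract that loop. The core returns to itself with one local orientation reversed, so the two standard handles are isotopic.

It remains to see that the conditions pass to the stabilized surface $\Sigma'$. The handle is a thickened arc attached to $\Sigma$, and also a thickened $2$-disk attached to $\Sigma'$. So for any handle, general position gives
\begin{equation}\label{groups}
\pi_1(X\setminus\Sigma)\xleftarrow{\ \cong\ }\pi_1\bigl(X\setminus(\Sigma\cup h)\bigr)\twoheadrightarrow\pi_1(X\setminus\Sigma').
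\end{equation}
Loops in $\partial N$ can be moved away from $h$, and are then peripheral for $\Sigma'$. Thus $\Sigma'$ inherits (P) and (R).
\end{proof}

\subsection{Interpolating between sections}

In this subsection $X$ is compact and the $\Sigma_i$ are nonempty. The oriented case is the model for the general one.

\begin{theorem}\label{oriented}
If $\Sigma_0$ and $\Sigma_1$ are oriented and $[\Sigma_0]=[\Sigma_1]\in H_2(X;\Z)$, then $\Sigma_0\sim\Sigma_1$. If both satisfy \textup{(P)}, untwisted standard stabilizations suffice.
\end{theorem}

\begin{proof}
Pull the normal bundle of $\Sigma_i$ back to $N_i$, as a complex line bundle. The tautological section $v\mapsto v$ trivializes it off $\Sigma_i$, so we can glue it to the trivial bundle on $X\setminus\Sigma_i$. This gives a line bundle $L_i$ with a section $s_i$ whose oriented transverse zero set is $\Sigma_i$.

Line bundles trivialized near $\partial X$ are classified by $c_1\in H^2(X,\partial X;\Z)\cong H_2(X;\Z)$, and $c_1(L_i)=[\Sigma_i]$. So we may identify $L_0$ with $L_1$ in such a way that $s_0=s_1$ near $\partial X$. Perturb $(1-t)s_0+ts_1$ in the interior of $X\times[0,1]$ to be transverse to zero. Its zero set is an oriented cobordism, and Lemmas~\ref{movie} and~\ref{standard} apply.
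\end{proof}

For an arbitrary surface, $e(\Sigma)$ is the number of zeros of a generic normal field, each signed using either local orientation of $\Sigma$. Let $\widetilde\Sigma\to\Sigma$ be the orientation cover, and let $\widetilde N\to N$ be the corresponding double cover, oriented by pulling back from $X$. Each zero has two lifts of the same sign, so in $\widetilde N$ we have
\begin{equation}\label{euler}
[\widetilde\Sigma]\cdot[\widetilde\Sigma]=2e(\Sigma).
\end{equation}

\begin{theorem}\label{unoriented}
If $\Sigma_0$ and $\Sigma_1$ are unoriented, $[\Sigma_0]=[\Sigma_1]\in H_2(X;\Z/2)$ and $e(\Sigma_0)=e(\Sigma_1)$, then $\Sigma_0\sim\Sigma_1$. If both satisfy \textup{(P)}, standard stabilizations suffice. If both also satisfy \textup{(R)}, untwisted ones do.
\end{theorem}

\begin{proof}
The linear maps $\R^4\to\R^5$ with $k$-dimensional kernel form a submanifold of codimension $k(k+1)$, with normal space $\Hom(\ker,\operatorname{coker})$. Call a map $\phi$ from the trivial bundle $\underline\R^4$ to a $5$-plane bundle \emph{generic} if it is transverse to these strata. Over a base of dimension at most $5$, a generic $\phi$ misses the strata with $k\ge2$, which have codimension at least $6$. Its \emph{degeneracy locus}, the closed set where it is not injective, is then a smooth submanifold of codimension $2$.

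\medskip
\noindent\emph{Claim: Every surface $\Sigma\subset X$ is the degeneracy locus of a generic map $\phi\colon\underline\R^4\to E$, where $E$ is an oriented $5$-plane bundle and $\phi$ is the inclusion $\underline\R^4\subset\underline\R^5$ in a trivialization of $E$ off $\Sigma$. Relative to this trivialization on $\partial X$,}
\[
w_2(E)=[\Sigma]\in H^2(X,\partial X;\Z/2)\cong H_2(X;\Z/2),\qquad p_1(E)[X]=e(\Sigma).
\]

Granting the claim, let $(E_i,\phi_i)$ correspond to $\Sigma_i$, and compare the classifying maps $(X,\partial X)\to(BSO(5),*)$. The groups $\pi_jBSO(5)$ for $j=1,2,3,4$ are $0,\Z/2,0,\Z$ \cite[\S\S22--24]{St}. The second is detected by $w_2$. The fourth is detected by $p_1$, since the quaternionic Hopf bundle on $S^4$ has $p_1=\pm2$. Decompose $X$, relative to $\partial X$, with a single $4$-handle. As $w_2(E_0)=w_2(E_1)$, the classifying maps can be made to agree off that handle. On it they differ by an element of $\pi_4BSO(5)$ with Pontryagin number $e(\Sigma_1)-e(\Sigma_0)=0$. Hence they are homotopic relative to $\partial X$.

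So we may identify $E_0$ with $E_1$ in such a way that $\phi_0=\phi_1$ near $\partial X$. Perturb $(1-t)\phi_0+t\phi_1$ in the interior of the $5$-manifold $X\times[0,1]$ to be generic. Its degeneracy locus is a cobordism, and Lemmas~\ref{movie} and~\ref{standard} apply.

\medskip
We now prove the claim. Let $\lambda$ be the real line bundle over $\Sigma$ of skew-symmetric endomorphisms of $\nu$, that is, of multiples of a quarter turn. Since $\dim\Sigma=2$, we can embed $\lambda$ in $\underline\R^4$. Over $N$, let $E$ be the pullback of $\nu\oplus\lambda^\perp$, and at the point $v\in N$ define
\[
\phi_v\colon\R^4=\lambda\oplus\lambda^\perp\longrightarrow\nu\oplus\lambda^\perp,\qquad (J,u)\longmapsto(Jv,u).
\]
For $v\ne0$ this map is injective, and $(v,0)$ completes its columns to a frame. Use this frame to glue $E$ to the trivial bundle on $X\setminus\Sigma$, and extend $\phi$ as the inclusion. The orientation given by the frame extends over $\Sigma$, which has codimension $2$. At $v=0$ the kernel is $\lambda$ and the cokernel is $\nu$. The normal derivative $v\mapsto(J\mapsto Jv)$ is an isomorphism $\nu\to\Hom(\lambda,\nu)$, so $\phi$ is generic.

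Around the boundary of a normal disk, the vectors $Jv,v$ of the frame make one full turn while $\lambda^\perp$ stays fixed. This loop generates $\pi_1SO(5)$. So $w_2(E)$ is the image of the mod $2$ Thom class of $\nu$, which is dual to $[\Sigma]$.

Because $E$ is framed off $\Sigma$, we can compute $p_1(E)[X]$ on $(N,\partial N)$. Passing to $\widetilde N$ doubles it. There $\nu$ is a complex line bundle $L$, and $\lambda$ is trivialized by multiplication by $i$. The embedding $\lambda\subset\underline\R^4$ is thus given by a map $\widetilde\Sigma\to S^3$, which is homotopic to a constant. This homotopy deforms $E$, with its boundary frame, to $L\oplus\underline\R^3$, where $L$ is trivialized on $\partial\widetilde N$ by the tautological section. The relative class $c_1(L)$ is dual to the zero set $\widetilde\Sigma$ of that section. By \eqref{euler},
\[
2\,p_1(E)[X]=c_1(L)^2[\widetilde N]=[\widetilde\Sigma]\cdot[\widetilde\Sigma]=2e(\Sigma).\qedhere
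\]
\end{proof}

\begin{remark}\label{necessary}
Adding a handle $h$ preserves the homology class. It also preserves $e$. Indeed, choose the normal field on $\Sigma$ to agree on the attaching disks with a unit normal field of the hypersurface $h$; it then extends over the tube without zeros. So the hypotheses on $[\Sigma_i]$ and $e(\Sigma_i)$ are necessary. For example, the two unknotted projective planes in $S^4$, with $e=\pm2$, never become isotopic.
\end{remark}

\begin{cor}\label{cyclic}
Let $\Sigma_0,\Sigma_1$ be connected and exotically knotted, with $\pi_1(X\setminus\Sigma_i)$ generated by a meridian. Then they become smoothly isotopic after equally many untwisted standard stabilizations.
\end{cor}

\begin{proof}
The topological isotopy shows that the surfaces are homologous, over $\Z$ if they are orientable. By \eqref{euler}, $e$ is invariant under orientation-preserving homeomorphisms of $X$. Condition (P) is clear. In the non-orientable case (R) holds too, since a push-off of an orientation-reversing loop can be corrected by a power of the meridian. Apply Theorem~\ref{oriented} or~\ref{unoriented}. Each handle lowers the Euler characteristic by $2$, so the two numbers of handles agree.
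\end{proof}

\section{Does the fundamental group matter for exotic pairs?}

We show that it does not. Every connected surface satisfies (P) inside its own tubular neighborhood, and the idea is to carry that neighborhood along the topological isotopy. Note first that Theorems~\ref{oriented} and~\ref{unoriented} also hold for noncompact $X$. Homologous surfaces are homologous in a compact connected submanifold, and Lemma~\ref{standard} does not use compactness.

\begin{proof}[Proof of Theorem~\ref{exotic}]
Let $g_t$ be the ambient topological isotopy, with $g_0=\mathrm{id}$ and $g_1(\Sigma_0)=\Sigma_1$. We use oriented surfaces and $\Z$ coefficients if $\Sigma_0$ is orientable, and $\Z/2$ coefficients otherwise. For $0<r\le1$ put
\[
U_t(r)=g_t\bigl(\{v\in N_0:|v|<r\}\bigr),\qquad U_t=U_t(1).
\]
These sets are open in $X$, so they are smooth $4$-manifolds. Radial shrinking shows that
\begin{equation}\label{shrink}
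\pi_1(U_t(r)\setminus F)\xrightarrow{\ \cong\ }\pi_1(U_t\setminus F)\quad\text{for every surface }F\subset U_t(r).
\end{equation}
Call a connected smooth surface $F\subset U_t$ a \emph{model at time $t$} if it is homologous to $g_t(\Sigma_0)$ in $U_t$, has $e(F)=e(\Sigma_0)$, and satisfies (P) in $U_t$.

Clearly $\Sigma_0$ is a model at time $0$. Also $\Sigma_1$ is a model at time $1$. Its Euler number is correct by \eqref{euler}. A smooth tubular neighborhood of $\Sigma_1$ in $U_1$ contains some $U_1(r)$, so (P) follows from \eqref{shrink}.

\smallskip
\emph{There is a model at every time.} Approximate $g_t|_{\Sigma_0}$ by a smooth generic immersion into $U_t$. Replace the two disks at each double point by an annulus, respecting orientations if present. The resulting surface $F$ is in the right class. In the oriented case $e(F)=[F]^2=e(\Sigma_0)$. Otherwise this holds mod $2$, and connected sums with unknotted projective planes make the Euler numbers equal.

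By \eqref{shrink}, $\pi_1(U_t\setminus F)$ is carried by a compact subset of $U_t\setminus F$, so it is finitely generated. Add a handle whose core, with both ends near the base point, represents one of the generators. Under the surjection \eqref{groups}, that generator becomes peripheral, because it can be run along the new tube. Peripheral elements stay peripheral. Doing this for each generator achieves (P), and by Remark~\ref{necessary} the result is a model.

\smallskip
\emph{A model $F$ at time $t$ is a model at all nearby times $s$.} Choose $r<r'<1$ with $F\subset U_t(r)$. By compactness, for $s$ near $t$,
\[
F\subset U_s(r)\subset U_t(r')\subset U_s .
\]
The surface $F$ is homologous to $g_t(\Sigma_0)$ in $U_t(r')$, and hence to $g_s(\Sigma_0)$ in $U_s$. The isomorphism $\pi_1(U_s(r)\setminus F)\to\pi_1(U_s\setminus F)$ factors through $\pi_1(U_t(r')\setminus F)$, all of whose elements are peripheral by \eqref{shrink}. So $F$ satisfies (P) in $U_s$.

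\smallskip
Isotopy in $X$ after standard stabilizations is an equivalence relation on connected surfaces. This follows as in observation (a) of Lemma~\ref{movie}, by placing standard handles in disjoint balls. By Theorem~\ref{oriented} or~\ref{unoriented}, applied in $U_t$, all models at time $t$ lie in one equivalence class. We have shown that this class is defined for every $t$ and is locally constant. It is therefore constant on $[0,1]$, and contains both $\Sigma_0$ and $\Sigma_1$. The numbers of handles agree because $\chi(\Sigma_0)=\chi(\Sigma_1)$.
\end{proof}

Together with Theorems~\ref{oriented} and~\ref{unoriented}, this proves every assertion of Theorem~\ref{main}.

\begin{thebibliography}{GOP}

\bibitem[Ar]{Ar} E. Arrondo, \emph{A home-made Hartshorne--Serre correspondence}, Rev. Mat. Complut. \textbf{20} (2007), 423--443.

\bibitem[BS]{BS} R. \.{I}. Baykur and N. Sunukjian, \emph{Knotted surfaces in $4$-manifolds and stabilizations}, J. Topol. \textbf{9} (2016), 215--231; arXiv:1504.04086.

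\bibitem[BP]{BP} M. Borodzik and M. Powell, \emph{Embedded Morse theory and relative splitting of cobordisms of manifolds}, J. Geom. Anal. \textbf{26} (2016), 57--87.

\bibitem[Bo]{Bo} J. Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem[DW]{DW} A. Dold and H. Whitney, \emph{Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. \textbf{69} (1959), 667--677.

\bibitem[GOP]{GOP} D. Galvin, P. Orson and M. Powell, \emph{Smooth stable isotopy of topologically isotopic surfaces}, arXiv:2606.06299.

\bibitem[He]{He} S. Hellsten, \emph{Cobordism and concordance of surfaces in $4$-manifolds}, arXiv:2601.22152.

\bibitem[HK]{HK} F. Hosokawa and A. Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. \textbf{16} (1979), 233--248.

\bibitem[Ka]{Ka} S. Kamada, \emph{Cords and $1$-handles attached to surface-knots}, Bol. Soc. Mat. Mex. \textbf{20} (2014), 595--609.

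\bibitem[MP]{MP} A. N. Miller and M. Powell, \emph{Stabilization distance between surfaces}, Enseign. Math. \textbf{65} (2019); arXiv:1908.06701.

\bibitem[Pe]{Pe} B. Perron, \emph{Pseudo-isotopies de plongements en codimension $2$}, Bull. Soc. Math. France \textbf{103} (1975), 289--339.

\bibitem[Si]{Si} O. Singh, \emph{Distances between surfaces in $4$-manifolds}, J. Topol. \textbf{13} (2020); arXiv:1905.00763.

\bibitem[St]{St} N. Steenrod, \emph{The topology of fibre bundles}, Princeton University Press, 1951.

\bibitem[Th]{Th} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}

\end{document}
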